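\documentclass{article}

\title{Kakeya Sets Whose Points Compute the Halting Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Liang Yu asked whether a planar set can contain a line of every slope while each of its points computes the halting problem. We show that such sets exist in $\R^n$ for every $n\geq 3$. In fact, for every $Z\subseteq\N$ and every direction, there is a line in that direction all of whose points compute $Z$. For almost every direction, the computations can be taken to be truth-table reductions.

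The plane behaves differently. There the answer is negative for weak truth-table reducibility: if $Z$ is not computable, then for almost every slope, every line of that slope contains points which do not weak truth-table compute $Z$. For Turing reducibility, every slope has a line whose points compute $Z$ outside a null and meager set, and no exceptional set is needed unless the slope is computably random. We do not settle the remaining planar case of Yu's question.
\end{abstract}

\section{Introduction}
By a \textit{Kakeya set} we mean a subset of $\R^n$ which contains a full line in every direction. Besicovitch \cite{Bes28} showed that such a set can have measure zero. J. Lutz and N. Lutz \cite{LutLut15} proved an effective version of this theorem: in every direction, there is a line which contains no computably random point. Later work, such as that of N. Lutz and Stull \cite{LutStu20}, bounded the effective dimension of the points on a line. These results concern how much information the points of a line carry.

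Yu \cite[Problem 4.1]{Open26} asked whether the points can be made to carry \textit{prescribed} information. Is there, for every slope $\alpha\in\R$, an intercept $c$ such that
\begin{equation}\label{eq:yu}
x\oplus(\alpha x+c)\geq_T\emptyset' \quad\text{for every } x\in\R\,?
\end{equation}
By a theorem of Sacks \cite{Sac63}, the points which compute a given noncomputable set form a null set. Hence a positive answer would strengthen Besicovitch's theorem. When $\alpha$ is computable, we can simply write $\emptyset'$ into the digits of $c$. The difficulty is that, in general, a point does not know the slope of its line, and so cannot recover the intercept.

Our main result, Theorem \ref{thm:main}, is that the answer is positive in every dimension $n\geq3$, with an arbitrary set $Z$ in place of $\emptyset'$. The proof has two parts. We first use radial projections and Nikodym sets to build two families of segments which are finely interlaced, which each contain most directions, and whose unions are disjoint. Choosing one of the two families writes a bit which every point of the segment can read. This handles every direction outside an effective null set. A direction in that null set is compressible, and we use the room this creates in the intercept to store $Z$. The existence of unexpectedly large families of disjoint segments in $\R^3$ goes back to Larman \cite{Lar71}, and to an example of Alberti, Kirchheim and Preiss presented in \cite{AKP04}. Our separation lemma is in the spirit of these examples, although we do not use them.

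In the plane, where the question was posed, we show that no such separation is possible. It follows that the answer is negative if Turing reducibility in (\ref{eq:yu}) is replaced by weak truth-table reducibility (Corollary \ref{cor:wtt}). For Turing reducibility we fall short of a complete answer. We prove (\ref{eq:yu}) for every slope which is not computably random (Theorem \ref{thm:nonrandom}) and for every slope which computes $\emptyset'$ (Observation \ref{obs:parabola}). For all other slopes we prove it outside a null and meager set of $x$ (Theorem \ref{thm:most}). Whether this exceptional set can be removed remains open.

Section \ref{sec:prelim} collects the facts we need from measure theory and computability theory. Section \ref{sec:nonrandom} treats slopes which are not random. In Section \ref{ssec:separate} we separate two families of segments in $\R^3$, and in Section \ref{ssec:main} we deduce the main theorem. Section \ref{sec:plane} contains the remaining results for the plane.

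\section{Preliminaries}\label{sec:prelim}

\subsection{Besicovitch and Nikodym Sets}
We write $|E|$ for the Lebesgue measure of $E$. For a slope $v\in\R^d$, an intercept $b\in\R^d$ and $k>0$, let
\[
L(v,b)=\{(t,b+tv)\mid t\in\R\},\qquad L_k(v,b)=\{(t,b+tv)\mid |t|\leq k\}.
\]
Dyadic intervals and squares are closed unless we call them half-open.

We use two classical constructions. The first is due to Besicovitch \cite{Bes28}, and the second to Nikodym \cite{Nik27} and Davies \cite{Dav52} (see also \cite{Fal86}).

\begin{thm}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item For every $k>0$, there is a compact null set in $\R^2$ which contains a segment $L_k(\alpha,c)$ of every slope $\alpha\in[0,1]$.
\item There is a null set $N_0\subseteq\R^2$ such that, for almost every $v\in\R^2$, some line through $v$ is contained in $N_0\cup\{v\}$.
\end{enumerate}
\end{thm}

We need the lines in the second item to be available in a dense set of directions. This strengthening is also classical, and we include its short derivation.

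\begin{lem}\label{lem:nikodym}
There is a null set $N\subseteq\R^2$ such that, for almost every $v\in\R^2$, the set
\[
D_v=\{w\in\R^2\mid v+sw\in N\text{ for every }s\neq0\}
\]
is dense in $\R^2$.
\end{lem}
\begin{proof}
We may assume that $N_0$ is a $G_\delta$ set. Then the set of pairs $(v,w)$, with $w$ a unit vector, such that $v+sw\in N_0$ for all $s\neq0$ is also $G_\delta$. For a closed arc $\Gamma_0$ of directions of lines, let $P$ be the set of $v$ which have such a $w$ with direction in $\Gamma_0$. This set is analytic, and so it is measurable. Since two proper closed arcs cover all directions, we may fix a proper closed arc $\Gamma_0$ for which $|P|>0$.

Let $N$ be the union of the sets $gN_0+r$, over all $g\in GL_2(\Q)$ and $r\in\Q^2$. Given a nonempty open set $\Gamma$ of directions, choose $g\in GL_2(\Q)$ which maps $\Gamma_0$ into $\Gamma$. The union of the rational translates of $gP$ has full measure. Each point $v$ of this union lies on a line, with direction in $\Gamma$, which is contained in $N\cup\{v\}$. Now let $\Gamma$ range over a countable base. Since $D_v$ is invariant under multiplication by nonzero scalars, the lemma follows.
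\end{proof}

\subsection{Computability and Randomness}
We identify a real with the binary expansion of its fractional part, using the terminating expansion when there are two. Integer parts are treated as finite advice. A point $p\in\R^n$ \textit{computes} $Z\subseteq\N$ if $Z$ is Turing reducible to the join of its coordinates. The reduction is \textit{weak truth-table} if the number of digits read on input $m$ is bounded by a computable function of $m$. It is \textit{truth-table} if, in addition, it halts on every input with every oracle. See \cite{DowHir10} for background.

A \textit{martingale} is a function $M:\{0,1\}^*\to[0,\infty)$ satisfying $2M(\sigma)=M(\sigma0)+M(\sigma1)$. A real $\alpha$ is \textit{computably random relative to $A$} if every $A$-computable martingale is bounded on the prefixes of $\alpha$. We use the standard savings property (see \cite{DowHir10,BMN16}). If $\alpha$ is not computably random relative to $A$, then some rational-valued $A$-computable martingale $M$ is unbounded on the prefixes of $\alpha$ and satisfies $M(\tau)\geq M(\sigma)-2$ whenever $\tau$ extends $\sigma$. After adding the constant $4$, we may assume that $M$ is positive and that
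\begin{equation}\label{eq:savings}
M(\tau)\geq M(\sigma)/2\quad\text{whenever $\tau$ extends $\sigma$}.
\end{equation}

\begin{obs}\label{obs:test}
Let $Y_1,Y_2,\ldots\subseteq[0,1)$ be an $A$-computable sequence of finite unions of half-open dyadic intervals, with $|Y_k|\leq4^{-k}$. If $\alpha\in Y_k$ for infinitely many $k$, then $\alpha$ is not computably random relative to $A$.
\end{obs}
\begin{proof}
Let $[\sigma]$ be the dyadic interval given by the string $\sigma$. The martingale
\[
M(\sigma)=\sum_k 2^k\,\frac{|Y_k\cap[\sigma]|}{|[\sigma]|}
\]
is $A$-computable. If $\alpha\in Y_k$, then $M\geq2^k$ on all sufficiently long prefixes of $\alpha$.
\end{proof}

A real is \textit{Martin-L\"of random relative to $A$} if it does not lie in the intersection of any sequence of uniformly $A$-effectively open sets $V_k$ with $|V_k|\leq2^{-k}$. For each $A$, almost every real has this property.

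First-order statements about the ordered field $\R$ with rational parameters are decidable \cite{Tar51}. Thus, once we know that a finite rational object with a given first-order property exists, we can find one by searching.

The last fact we need is essentially due to Chaitin \cite{Cha76}.

\begin{lem}\label{lem:width}
Let $T\subseteq\{0,1\}^*$ be a computably enumerable tree with a bounded number of strings of each length. Then every infinite path of $T$ is computable.
\end{lem}
\begin{proof}
Let $w$ be the largest number such that infinitely many levels of $T$ have exactly $w$ strings. Beyond some length, no level has more than $w$. By waiting for $w$ strings to appear, we can therefore compute lengths $m_1<m_2<\cdots$ together with complete lists of these levels. The strings whose prefixes of these lengths are all listed form a computable tree with the same paths as $T$. It has at most $w$ paths, so each is isolated, and hence computable.
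\end{proof}

\section{Lines with Non-Random Slopes}\label{sec:nonrandom}
We first note that the points of a line can always be told its slope.

\begin{obs}\label{obs:parabola}
For every $\alpha\in\R$, every point of $L(\alpha,\alpha^2)$ computes $\alpha$.
\end{obs}
\begin{proof}
If $y=\alpha x+\alpha^2$, then $\alpha$ is one of the numbers $(-x\pm\sqrt{x^2+4y})/2$.
\end{proof}

When the slope is not random, the intercept has room for more information. We will build a computable function which is very flat at the points of one of its level sets, and which takes the corresponding value so often that the choice of a preimage encodes $Z$. The passage from a martingale to a function follows Brattka, Miller and Nies \cite{BMN16}. We fold the inverse of that function to do the coding.

\begin{thm}\label{thm:nonrandom}
Let $A,Z\subseteq\N$, and suppose that $\alpha\in\R$ is not computably random relative to $A$. Then there is a $c\in\R$ such that $Z\leq_T A\oplus x\oplus y$ for every $(x,y)\in L(\alpha,c)$.
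\end{thm}
\begin{proof}
If $\alpha$ is computable from $A$, let $c$ be any real which computes $Z$. So assume that it is not. In particular, $\alpha$ is irrational. The shear $(x,y)\mapsto(x,y-mx)$, for an integer $m$, preserves Turing degrees, and so we may assume that $0<\alpha<1$. Let $M$ be a positive, rational-valued, $A$-computable martingale which satisfies (\ref{eq:savings}) and is unbounded on the prefixes of $\alpha$. Let $M_0$ be its value on the empty string.

We define continuous functions $g_r:[0,M_0]\to[0,1]$. At stage $r$, the domain is divided into closed rational intervals, called \textit{pieces}. Each piece $J$ has a string $\sigma$ of length $r$ and a counter $k$ such that
\[
|J|=3^{-k}2^{-r}M(\sigma),
\]
and $g_r$ maps $J$ affinely onto $[\sigma]$. At stage $0$ there is one piece, with counter $0$. To pass to stage $r+1$, we do the following to each piece $J$, keeping the values at its endpoints fixed.
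\begin{enumerate}
\item If $M(\sigma)\geq9^{k+1}$, we \textit{fold} $J$. That is, we cut it into thirds, map each third affinely onto $[\sigma]$ with alternating orientations, and give each third the counter $k+1$.
\item We cut $J$, or each of its thirds if it was folded, into two parts whose lengths are in the ratio $M(\sigma0):M(\sigma1)$. We map these affinely onto $[\sigma0]$ and $[\sigma1]$, placing them in the order which preserves the orientation. They inherit the counter.
\end{enumerate}
Since $\|g_{r+1}-g_r\|_\infty\leq2^{-r}$, the limit $g$ is an $A$-computable function. It maps each piece with string $\sigma$ into $[\sigma]$.

If a piece has string $\sigma$ and counter $k\geq1$, then $M\geq9^k$ on the prefix of $\sigma$ at which the last fold occurred. By (\ref{eq:savings}), $M(\sigma)\geq9^k/2$. The slope of $g_r$ on this piece therefore has absolute value $3^k/M(\sigma)\leq2\cdot3^{-k}$. Counters never decrease, and so
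\begin{equation}\label{eq:flat}
g\text{ is }2\cdot3^{-k}\text{-Lipschitz on every piece with counter }k\geq1.
\end{equation}

Choose nested pieces $J_0\supseteq J_1\supseteq\cdots$ whose strings are the prefixes of $\alpha$. At the fold which raises the counter from $k$ to $k+1$, use the left third if $k\notin Z$ and the right third if $k\in Z$. There are infinitely many folds, because $M$ is unbounded on the prefixes of $\alpha$. Hence the pieces shrink to a point $c$, and $g(c)=\alpha$. Given $A$ and $c$, we can compute $\alpha$ and then follow the pieces $J_r$. At each fold, we decide which of two disjoint closed rational intervals contains $c$. Thus $Z\leq_T A\oplus c$.

Finally, let $y=\alpha x+c$. Choose $r$ such that the counter $k$ of $J_r$ satisfies $k\geq1$ and $2\cdot3^{-k}|x|<1$. By (\ref{eq:flat}), the function $t\mapsto t+xg(t)$ is strictly increasing on $J_r$. It is computable from $A\oplus x$, and it takes the value $y$ at $c$. Therefore $c\leq_TA\oplus x\oplus y$, which proves the theorem.
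\end{proof}

\section{Kakeya Sets in $\R^n$}\label{sec:space}

\subsection{Separating two families of segments}\label{ssec:separate}
The following lemma writes one bit. It says that, for most slopes, we can place a segment in either of two separated sets, however precisely its intercept has already been specified.

\begin{lem}\label{lem:separate}
Given an integer $k\geq1$ and a power of two $\delta\leq1$, we can compute
\begin{itemize}
\item finite unions $U_0,U_1\subseteq\R^3$ of open rational boxes, with disjoint closures,
\item a finite union $X\subseteq[0,1)^2$ of half-open dyadic squares, with $|X|\leq16^{-k}$, and
\item a power of two $\delta'\leq\delta$,
\end{itemize}
with the following property. For every $v\in[0,1)^2\setminus X$, every dyadic square $J\subseteq[0,1]^2$ of side $\delta$ and every $i\in\{0,1\}$, there is a dyadic square $J'\subseteq J$ of side $\delta'$ such that
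\[
L_k(v,b)\subseteq U_i\quad\text{for every }b\in J'.
\]
\end{lem}
\begin{proof}
The required properties are decidable, so it suffices to prove existence. Let $\ve=16^{-k}/3$ and $\tau=k+1$. Let $\mathcal{J}$ be the finite family of dyadic squares of side $\delta$ in $[0,1]^2$. Fix a finite set $F\subseteq\R^2$ which meets the interior of $J+\tau v$ for every $J\in\mathcal{J}$ and $v\in[0,1]^2$. A sufficiently fine grid will do.

For $z\in F$, define the radial projection from the point $(\tau,z)$ by
\[
\rho_z(t,u)=\frac{u-z}{t-\tau}\qquad(|t|\leq k,\ u\in\R^2).
\]
This map is continuous, and
\begin{equation}\label{eq:radial}
\rho_z(t,b+tv)=v+\frac{b+\tau v-z}{t-\tau}.
\end{equation}

We begin with the segments for $i=0$. Let $N$ be the set of Lemma \ref{lem:nikodym}, and let $O\supseteq N$ be an open set with $|O|<\ve$. For each $z\in F$, the condition
\begin{equation}\label{eq:inside}
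\rho_z(L_k(v,b))\subseteq O
\end{equation}
is open in $(v,b)$. By (\ref{eq:radial}), it holds whenever $b+\tau v-z\in D_v$. So, for almost every $v$, it holds for a dense open set of $b$. Since $F$ is finite, for almost every $v$ each $J\in\mathcal{J}$ has an interior point $b$ which satisfies (\ref{eq:inside}) for all $z\in F$ at once. By openness, almost every $v\in[0,1]^2$ lies in a dyadic square $Q$ for which there are dyadic squares $J_Q\subseteq J$, one for each $J\in\mathcal{J}$, such that (\ref{eq:inside}) holds on $Q\times J_Q$ for every $z\in F$.

Choose a finite family $\mathcal{Q}_0$ of such squares $Q$ which covers $[0,1]^2$ up to measure $\ve$. Let $K_0$ be the union of the segments $L_k(v,b)$ with $(v,b)\in Q\times J_Q$, over all $Q\in\mathcal{Q}_0$ and $J\in\mathcal{J}$. Then $K_0$ is compact, and so is
\[
H=\bigcup_{z\in F}\rho_z(K_0).
\]
Since $H\subseteq O$, we have $|H|<\ve$.

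We now choose the segments for $i=1$. Let $v\in[0,1]^2\setminus H$ and $J\in\mathcal{J}$. Pick $z\in F$ in the interior of $J+\tau v$, and let $b=z-\tau v$. Then $b$ is an interior point of $J$. By (\ref{eq:radial}), $\rho_z$ maps all of $L_k(v,b)$ to the single point $v$. As $v\notin\rho_z(K_0)$, we conclude that
\begin{equation}\label{eq:miss}
L_k(v,b)\cap K_0=\emptyset.
\end{equation}
This condition is also open in $(v,b)$. As before, we obtain a finite family $\mathcal{Q}_1$ of dyadic squares which covers $[0,1]^2$ up to measure $2\ve$, and dyadic squares $J^*_Q\subseteq J$, such that (\ref{eq:miss}) holds on $Q\times J^*_Q$ for all $Q\in\mathcal{Q}_1$ and $J\in\mathcal{J}$. The union $K_1$ of the corresponding segments is compact and disjoint from $K_0$.

Let $U_0\supseteq K_0$ and $U_1\supseteq K_1$ be finite unions of open rational boxes with disjoint closures. Replace the squares of $\mathcal{Q}_0$ and $\mathcal{Q}_1$ by their half-open versions, and let $X$ be the set of points of $[0,1)^2$ which are missed by at least one of the two families. Then $|X|\leq3\ve=16^{-k}$. Finally, let $\delta'$ be the smallest side of any of the squares $J_Q$ and $J^*_Q$.
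\end{proof}

\subsection{Coding in every direction}\label{ssec:main}
Iterating Lemma \ref{lem:separate} handles almost every direction. The directions which it loses are non-random in just the way that Theorem \ref{thm:nonrandom} requires.

\begin{thm}\label{thm:main}
Let $n\geq3$ and $Z\subseteq\N$. In every direction of $\R^n$ there is a line all of whose points compute $Z$. For almost every direction, there is a line all of whose points truth-table compute $Z$.
\end{thm}
\begin{proof}
After permuting the coordinates, we may assume that the direction is spanned by a vector $(1,\alpha_1,\ldots,\alpha_{n-1})$. After an integer shear, we may also assume that $v=(\alpha_1,\alpha_2)\in[0,1)^2$. It suffices to find $b\in\R^2$ such that every point of $L(v,b)\subseteq\R^3$ computes $Z$, since the other coordinates can be ignored.

Let $\delta_0=1$. For each $k\geq1$, apply Lemma \ref{lem:separate} to $k$ and $\delta_{k-1}$, and call the results $U_{k,0}$, $U_{k,1}$, $X_k$ and $\delta_k$. These sequences are computable.

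First suppose that there is a $k_0$ such that $v\notin X_k$ for every $k>k_0$. By the Borel--Cantelli lemma, this is true for almost every $v$. Starting from any dyadic square $J_{k_0}\subseteq[0,1]^2$ of side $\delta_{k_0}$, choose nested dyadic squares $J_k$ of side $\delta_k$ such that
\[
L_k(v,b)\subseteq U_{k,Z(k)}\quad\text{for every }k>k_0\text{ and }b\in J_k.
\]
Let $b\in\bigcap_kJ_k$, and let $p=(t,b+tv)$ be any point of $L(v,b)$. Then $p\in U_{k,Z(k)}$ for every $k>\max\{k_0,|t|\}$. We can compute a positive lower bound on the distance between $U_{k,0}$ and $U_{k,1}$. So an approximation of $p$, to a precision computable from $k$, determines $Z(k)$ for all such $k$. Hardcoding the finitely many other bits gives a truth-table reduction. It uses only approximations of computable precision, and so it remains a truth-table reduction when the shear is undone.

Now suppose that $v\in X_k$ for infinitely many $k$. We split this test between the two coordinates, as in van Lambalgen's theorem \cite{vLa90}. Let
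\[
X_k^a=\{a'\mid(a,a')\in X_k\},\qquad Y_k=\{a\in[0,1)\mid |X_k^a|>4^{-k}\}.
\]
The sets $Y_k$ form a computable sequence of finite unions of half-open dyadic intervals, and $|Y_k|\leq4^{-k}$ by Fubini's theorem.

If $\alpha_1\in Y_k$ for infinitely many $k$, then $\alpha_1$ is not computably random, by Observation \ref{obs:test}. Theorem \ref{thm:nonrandom} gives a $c$ such that every point of $L(\alpha_1,c)$ computes $Z$, and we take $b=(c,0)$.

Otherwise, $|X_k^{\alpha_1}|\leq4^{-k}$ for all sufficiently large $k$. These sections are uniformly computable from $\alpha_1$, and infinitely many of them contain $\alpha_2$. By Observation \ref{obs:test}, $\alpha_2$ is not computably random relative to $\alpha_1$. Let $c$ be the intercept given by Theorem \ref{thm:nonrandom} for the slope $\alpha_2$ and the oracle $A=\alpha_1$. Take $b=(\alpha_1^2,c)$. If $(t,y_1,y_2)\in L(v,b)$, then $\alpha_1\leq_Tt\oplus y_1$ by Observation \ref{obs:parabola}. Therefore
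\[
Z\leq_T\alpha_1\oplus t\oplus y_2\leq_T t\oplus y_1\oplus y_2.\qedhere
\]
\end{proof}

\begin{cor}
For every $n\geq3$, there is a Kakeya set in $\R^n$ all of whose points compute $\emptyset'$.
\end{cor}

\section{Kakeya Sets in the Plane}\label{sec:plane}

\subsection{Coding at most points of a line}
In the plane, we can still write a bit which most points of a segment are able to read.

\begin{lem}\label{lem:planar}
Given an integer $k\geq1$ and a power of two $\delta\leq1$, we can compute a finite union $G\subseteq\R^2$ of open rational rectangles and a power of two $\delta'\leq\delta$ with the following property. For every $\alpha\in[0,1]$, every dyadic interval $J\subseteq[0,1]$ of length $\delta$ contains dyadic intervals $J_0$ and $J_1$ of length $\delta'$ such that
\begin{enumerate}
\item $L_k(\alpha,c)\subseteq G$ for every $c\in J_1$, and
\item $|\{x\in[-k,k]\mid(x,\alpha x+c)\in\overline{G}\}|<2^{-k}$ for every $c\in J_0$.
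\end{enumerate}
\end{lem}
\begin{proof}
The measure in the second item is a semialgebraic function of $(\alpha,c)$, so it again suffices to prove existence. Take finitely many vertical translates of the set in Theorem \ref{thm:classical}(1). In this way we get a compact null set which, for every $\alpha$ and $J$, contains $L_k(\alpha,c)$ for some interior point $c$ of $J$. Cover it by a set $G$ with $|\overline{G}|<2^{-k}\delta$. By Fubini's theorem, for every $\alpha$ and $J$, some interior point $c$ of $J$ satisfies the inequality in the second item. Both conditions are open in $(\alpha,c)$. By the compactness of $[0,1]$, a single $\delta'$ works for every $\alpha$.
\end{proof}

\begin{thm}\label{thm:most}
For every $Z\subseteq\N$ and $\alpha\in\R$, there is a $c\in\R$ such that the set of $x$ for which $(x,\alpha x+c)$ does not compute $Z$ is both null and meager.
\end{thm}
\begin{proof}
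We may assume that $\alpha\in[0,1)$. Let $(m_k,q_k)_{k\geq1}$ be a computable enumeration of $\N\times\Q$. Starting from $[0,1]$, we choose nested dyadic intervals, whose lengths form a computable sequence. Round $k$ has two steps.

In the first step, we apply Lemma \ref{lem:planar} to $k$ and the current length, obtaining a set $G_k$, and we pass to the subinterval $J_{Z(k)}$. Let $8\eta$ be its length. In the second step, for $j\in\{0,1\}$, we define
\[
H_{k,j}=(q_k-\eta/4,\,q_k+\eta/4)\times\bigcup_{l\equiv2j\ (\mathrm{mod}\ 4)}(l\eta,(l+1)\eta).
\]
We pass to a dyadic subinterval of length $\eta/4$ such that $(q_k,\alpha q_k+c)\in H_{k,Z(m_k)}$ for every $c$ in it. The two sets are at vertical distance $\eta$, and $0\leq\alpha\leq1$. Hence, for every such $c$, the line $L(\alpha,c)$ misses $H_{k,1-Z(m_k)}$.

Let $c$ lie in all of the chosen intervals, and let $p=(x,\alpha x+c)$. By the Borel--Cantelli lemma, for almost every $x$ the following holds for all large $k$: if $k\in Z$ then $p\in G_k$, and if $k\notin Z$ then $p\notin\overline{G_k}$. Every such $p$ computes $Z$.

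For category, consider the algorithm which, on input $m$, searches for $k$ and $j$ with $m_k=m$ and $p\in H_{k,j}$, and outputs $j$. It is never wrong on $L(\alpha,c)$. For each $m$, it halts on an open set of $x$ which contains $\Q$. Therefore it computes $Z$ for comeager many $x$.
\end{proof}

\subsection{Failure for weak truth-table reductions}
We now show that the truth-table part of Theorem \ref{thm:main} is false when $n=2$.

\begin{defn}
A set $S\subseteq\R^2$ \textit{uniformly computes} $Z$ if there are uniformly effectively open sets $U_{m,0},U_{m,1}\subseteq\R^2$ such that, for every $m$,
\[
U_{m,0}\cap U_{m,1}=\emptyset\quad\text{and}\quad S\subseteq U_{m,Z(m)}.
\]
\end{defn}

The obstruction is the following bound, which is a version of Banach's bound on the indicatrix of a Lipschitz function. Let $\pi(\alpha,c)=\alpha$.

\begin{lem}\label{lem:indicatrix}
Let $a<b$ and $R>0$. Let $W_1,\ldots,W_l$ be open sets of pairs $(\alpha,c)$ satisfying $|\alpha a+c|<R$ and $|\alpha b+c|<R$. Suppose that lines from different sets never meet over $[a,b]$. Then
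\[
\sum_j|\pi(W_j)|\leq\frac{4R}{b-a}.
\]
\end{lem}
\begin{proof}
Use the coordinates $u=\alpha a+c$ and $w=\alpha b+c$, so that $\alpha=(w-u)/(b-a)$. Write $(u,w)\prec(u',w')$ if $u<u'$ and $w<w'$. Two lines do not meet over $[a,b]$ exactly when they are comparable in this order.

It suffices to prove the bound with each $W_j$ replaced by a finite union of closed axis-parallel squares contained in it. For two such squares, write $Q\prec Q'$ if every point of $Q$ precedes every point of $Q'$. Squares from different sets $W_j$ are comparable, since $Q\times Q'$ is connected. Join two squares by an edge if they are incomparable. Each connected component of this graph then lies in a single $W_j$.

A square $Q$ outside a component either precedes all of its squares or follows all of them. Otherwise there would be adjacent squares with $Q_1\prec Q\prec Q_2$, contradicting transitivity. It follows that, of any two components, one entirely precedes the other. So the bounding rectangles of the components have pairwise disjoint projections onto each axis. The sum of their widths and heights is therefore at most $4R$. The function $w-u$ maps a rectangle onto an interval whose length is its width plus its height, and the bound follows.
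\end{proof}

\begin{thm}\label{thm:uniform}
Let $Z$ be noncomputable, and let $\alpha$ be Martin-L\"of random relative to $Z\oplus\emptyset'$. Then no nondegenerate segment of slope $\alpha$ uniformly computes $Z$.
\end{thm}
\begin{proof}
Suppose that the sets $U_{m,i}$ witness that the part of $L(\alpha,c)$ over $[a,b]$ uniformly computes $Z$. We may assume that $a<b$ are rational. Fix a rational $R$ greater than $|\alpha a+c|$ and $|\alpha b+c|$. For a string $\sigma$, let $W_\sigma$ be the set of pairs $(\alpha',c')$ such that the part of $L(\alpha',c')$ over $[a,b]$ is contained in
\[
\big(\R\times(-R,R)\big)\cap\bigcap_{m<|\sigma|}U_{m,\sigma(m)}.
\]
Since segments are compact, the sets $W_\sigma$ are uniformly effectively open, and so are their projections $V_\sigma=\pi(W_\sigma)$. The sets $V_\sigma$ shrink as $\sigma$ is extended, and $\alpha\in V_\sigma$ for every prefix $\sigma$ of $Z$. By Lemma \ref{lem:indicatrix}, for every $m$,
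\[
\sum_{|\sigma|=m}|V_\sigma|\leq\frac{4R}{b-a}.
\]

Thus, for each rational $\ve>0$, the strings with $|V_\sigma|>\ve$ form a computably enumerable tree with a bounded number of strings of each length. By Lemma \ref{lem:width}, $Z$ is not a path of this tree. Hence, for every $k$, some prefix $\sigma_k$ of $Z$ satisfies $|V_{\sigma_k}|\leq2^{-k}$, and $Z\oplus\emptyset'$ can find one. Since $\alpha\in\bigcap_kV_{\sigma_k}$, this contradicts the randomness of $\alpha$.
\end{proof}

\begin{cor}\label{cor:wtt}
Let $Z$ be noncomputable. For almost every $\alpha$ and every $c$, the set of $x$ such that $(x,\alpha x+c)$ weak truth-table computes $Z$ is meager. In particular, every planar set containing a line of every slope has a point which does not weak truth-table compute $\emptyset'$.
\end{cor}
\begin{proof}
Let $\alpha$ be as in Theorem \ref{thm:uniform}, and suppose that the set is not meager. Only countably many points of $L=L(\alpha,c)$ have a dyadic rational coordinate, and we ignore them. There are countably many reductions. So there is a single reduction $\Phi$, reading at most $h(m)$ digits of each coordinate on input $m$, which computes $Z$ from a dense subset $D$ of some open segment $S\subseteq L$. Since $\alpha$ is irrational, $L$ contains at most one rational point. Shrinking $S$, we may assume that it contains none, and that it lies in the interior of a unit square with integer vertices.

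A dyadic subsquare of side $2^{-r}$ specifies $r$ digits of each coordinate. Say that it has \textit{type} $(m,i)$ if $\Phi$ outputs $i$ on input $m$ using only these digits. Let $U_{m,i}$ be the union of the interiors of all finite unions of squares of type $(m,i)$. These sets are uniformly effectively open. If $U_{m,0}$ met $U_{m,1}$, their intersection would contain a point with no dyadic rational coordinate, and $\Phi$ would give both outputs there. So they are disjoint.

Fix $m$, and let $Q$ be a dyadic square of side $2^{-h(m)}$ which meets $S$. The open segment $S$ is neither horizontal nor vertical, and it avoids the vertices of $Q$. It therefore meets the interior of $Q$, and so does $D$. Hence $Q$ has type $(m,Z(m))$. The squares of this size which contain a given point of $S$ cover a neighborhood of that point, and so $S\subseteq U_{m,Z(m)}$. Thus $S$ uniformly computes $Z$, contradicting Theorem \ref{thm:uniform}.
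\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP04}
L. Ambrosio, B. Kirchheim and A. Pratelli.
Existence of optimal transport maps for crystalline norms.
\textit{Duke Math. J.}, 125, 2004.

\bibitem{Open26}
G. Barmpalias, S. Gao, J. He, T. Kihara, A. Nies, T. Slaman, C.-M. Tran, D. Turetsky, P. Welch, L. Yu and H. Zhang.
Open problems in mathematical logic.
arXiv:2608.26628, 2026.

\bibitem{Bes28}
A. S. Besicovitch.
On Kakeya's problem and a similar one.
\textit{Math. Z.}, 27, 1928.

\bibitem{BMN16}
V. Brattka, J. S. Miller and A. Nies.
Randomness and differentiability.
\textit{Trans. Amer. Math. Soc.}, 368, 2016.

\bibitem{Cha76}
G. J. Chaitin.
Information-theoretic characterizations of recursive infinite strings.
\textit{Theoret. Comput. Sci.}, 2, 1976.

\bibitem{Dav52}
R. O. Davies.
On accessibility of plane sets and differentiation of functions of two real variables.
\textit{Proc. Cambridge Philos. Soc.}, 48, 1952.

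\bibitem{DowHir10}
R. G. Downey and D. R. Hirschfeldt.
\textit{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem{Fal86}
K. J. Falconer.
Sets with prescribed projections and Nikodym sets.
\textit{Proc. London Math. Soc.}, 53, 1986.

\bibitem{vLa90}
M. van Lambalgen.
The axiomatization of randomness.
\textit{J. Symbolic Logic}, 55, 1990.

\bibitem{Lar71}
D. G. Larman.
A compact set of disjoint line segments in $E^3$ whose end set has positive measure.
\textit{Mathematika}, 18, 1971.

\bibitem{LutLut15}
J. H. Lutz and N. Lutz.
Lines missing every random point.
\textit{Computability}, 4, 2015.

\bibitem{LutStu20}
N. Lutz and D. M. Stull.
Bounding the dimension of points on a line.
\textit{Inform. and Comput.}, 275, 2020.

\bibitem{Nik27}
O. Nikodym.
Sur la mesure des ensembles plans dont tous les points sont rectilin\'eairement accessibles.
\textit{Fund. Math.}, 10, 1927.

\bibitem{Sac63}
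G. E. Sacks.
\textit{Degrees of Unsolvability}.
Princeton University Press, 1963.

\bibitem{Tar51}
A. Tarski.
\textit{A Decision Method for Elementary Algebra and Geometry}.
University of California Press, 1951.

\end{thebibliography}
\end{document}
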